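\documentclass[letterpaper,11pt]{article}
\usepackage[margin=1in]{geometry}
\usepackage{amsthm,amsmath,amssymb}

\newtheorem{theorem}{Theorem}
\newtheorem{proposition}{Proposition}
\newtheorem{lemma}{Lemma}
\newtheorem{corollary}{Corollary}
\theoremstyle{definition}
\newtheorem{definition}{Definition}
\newtheorem{remark}{Remark}
\newcommand{\newword}[1]{\textbf{\emph{#1}}}
\newcommand{\RR}{\mathbb{R}}
\newcommand{\ZZ}{\mathbb{Z}}
\newcommand{\M}{\mathcal{M}}
\newcommand{\A}{\mathcal{A}}
\newcommand{\one}{\mathbf{1}}
\DeclareMathOperator{\rk}{rk}
\DeclareMathOperator{\cw}{cw}
\DeclareMathOperator{\ccw}{ccw}
\DeclareMathOperator{\val}{val}

\begin{document}

\title{The Tutte polynomial of a positroid and non-crossing chords}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
Positroids are the matroids of the totally nonnegative Grassmannian, and each is encoded by a decorated permutation. Mcalmon and Oh showed how to read the rank of one set from this permutation. We show that the ranks of all sets can be summed in polynomial time. In particular, the Tutte polynomial of a positroid is computable in polynomial time, and so are its numbers of flats and circuits and the Hilbert series of its Chow ring. The same holds for the matroids of bipartite networks on any fixed orientable surface, positroids being the case of the disk. On the other hand, if the cyclic intervals that define a positroid are replaced by unions of two cyclic intervals, then counting bases is already $\#\mathrm P$-hard.
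\end{abstract}

\section{Introduction}

A real $d\times n$ matrix of rank $d$ with no negative maximal minor represents a point of the totally nonnegative Grassmannian. Postnikov \cite{Postnikov} cut this space into cells by recording which minors vanish. The matroids that label the cells are the positroids. They are also the matroids that come from matchings in bipartite graphs drawn in a disk. A positroid can have exponentially many bases, and yet it is determined by a decorated permutation of $n$ letters.

One would therefore like to know how much of the matroid can be extracted from the permutation. There are good descriptions of the bases \cite{Oh}, of the base polytope \cite{LP,ARW} and of its facets \cite{OX}. Mcalmon and Oh \cite{MO} expressed the rank of an arbitrary set as a minimum over non-crossing partitions. These results examine one set at a time, whereas the main invariants of a matroid are sums over all $2^n$ sets, or over chains of sets.

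The foremost such invariant is the Tutte polynomial. Computing it is $\#\mathrm P$-hard for graphs \cite{JVW}, and for transversal matroids it is $\#\mathrm P$-hard just to count the bases \cite{CPV}. Polynomial-time algorithms are known for matroids of bounded branch-width represented over a finite field \cite{Hlineny}, and for series-parallel \cite{OW}, lattice path \cite{BMN} and multi-path matroids \cite{BG}. After relabeling, the last three classes consist of positroids \cite{Oh,Bonin}. To our knowledge, no such algorithm was known for positroids in general.

In this paper we give one. The Tutte polynomial of a positroid on $n$ elements can be computed from the decorated permutation with $O(n^7)$ arithmetic operations. More generally, the generating function for the ranks along all chains of $K$ sets, with a separate weight for each element at each level, can be evaluated with $O(Kn^5)$ operations (Theorem~\ref{thm:main}). For $K=n$ this generating function determines every valuative invariant of the matroid. We then pass from the disk to an arbitrary fixed orientable surface (Theorem~\ref{thm:surface}). There the matroids need not be positroids, but we show that their polytopes can be cut into polynomially many positroid polytopes. Finally, positroids are exactly the matroids whose polytopes are cut out by inequalities on cyclic intervals, and we show that allowing unions of two intervals makes the problem $\#\mathrm P$-hard (Theorem~\ref{thm:hard}).

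The closest earlier work is the proof of Ehrhart positivity for polypositroids by Li and Shao \cite{LS}. They derive a recursion over intervals for the lattice points of these polytopes. It can be run in polynomial time, so algorithms for the number of bases and the Ehrhart polynomial of a positroid are implicit in their paper, and we do not claim these two as new. The recursion of Section~\ref{sec:chords} is a rearrangement of theirs, which we obtain from a short cancellation among non-crossing chords. Lattice points do not directly give the Tutte polynomial, because the rank of a general set is the optimum of a linear program and not one of the interval bounds. The new ingredient for this is a ring in which all of these linear programs are solved and summed at once. For surfaces we sort matchings by homology, in the spirit of the flow algorithms of \cite{CEN}.

The paper is organized as follows. Section~\ref{sec:background} collects what we need about matroids, positroids and networks. Section~\ref{sec:chords} expands a positroid polytope over non-crossing chords. Section~\ref{sec:main} proves the main result for positroids, and Section~\ref{sec:surface} extends it to surfaces. Section~\ref{sec:hard} proves the hardness result. In Section~\ref{sec:application} we list invariants that can now be computed and work out an example.

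\section{Background materials}\label{sec:background}

\subsection{Matroids}

Our reference for matroids is \cite{Oxley}. Throughout, $\M$ is a matroid of rank $d$ on $[n]=\{1,\dots,n\}$. For $x\in\RR^n$ we write $x(S)=\sum_{e\in S}x_e$. The \newword{base polytope} $P(\M)$ is the convex hull of the indicator vectors of the bases. It lies in
\[
\Delta=\{x\in[0,1]^n : x([n])=d\}.
\]
We write $\one_Q$ for the indicator function of a set $Q$, and $\one[\,\cdot\,]$ for the truth value of a statement. The \newword{Tutte polynomial} is
\[
T_\M(x,y)=\sum_{S\subseteq[n]}(x-1)^{d-\rk S}(y-1)^{|S|-\rk S}.
\]
We will work with a finer object.

\begin{definition}
Let $K\ge1$. A map $\omega:[n]\to[K]$ gives a chain $\emptyset=S_0\subseteq S_1\subseteq\dots\subseteq S_K=[n]$, where $S_j=\{e:\omega(e)\le j\}$. Put $u^\omega=\prod_e u_{e,\omega(e)}$. The \newword{$K$-level rank polynomial} of $\M$, in the variables $u_{e,j}$ and $v_j$, is
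\[
R^K_\M=\sum_{\omega:[n]\to[K]}u^\omega\prod_{j=1}^K v_j^{\rk S_j-\rk S_{j-1}} .
\]
\end{definition}

This polynomial is multiplicative over direct sums. For $K=2$, setting $u_{e,1}=w_e$, $v_1=q$ and $u_{e,2}=v_2=1$ gives the multivariate Tutte polynomial $\sum_S q^{\rk S}\prod_{e\in S}w_e$. Setting $u_{e,j}=u_j$ gives, up to a change of variables, the chain Tutte polynomials of Wakefield \cite{Wakefield}. If moreover $K=n$, the coefficient of $u_1\cdots u_n$ is Derksen's $\mathcal G$-invariant, which determines all valuative invariants \cite{DF}.

Each summand of $R^K_\M$ can be read from the polytope. Fix real numbers $\theta_1<\dots<\theta_K$ that are linearly independent over $\mathbb Q$. The \newword{weight} of a monomial $\prod v_j^{k_j}$ is $\sum\theta_jk_j$, so a monomial is determined by its weight. Given $\omega$, the weight of a point $x\in\RR^n$ is $\sum_e\theta_{\omega(e)}x_e$. For a nonempty lattice polytope $Q\subseteq[0,1]^n$, let $\val_\omega(\one_Q)$ be the monomial whose weight is the minimum weight of a point of $Q$. For $Q=\emptyset$ let it be $0$. The next lemma is a standard kind of valuation statement; compare \cite{AFR}.

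\begin{lemma}\label{lem:val}
The map $\val_\omega$ extends linearly to integer combinations of the functions $\one_Q$, and
\[
R^K_\M=\sum_\omega u^\omega\val_\omega(\one_{P(\M)}).
\]
\end{lemma}
\begin{proof}
Suppose that $\sum_i\lambda_i\one_{Q_i}=0$. Multiply by the indicator function of the half-space of points of weight at most $s$. Then apply the Euler characteristic, which is linear and takes the value $1$ on every nonempty polytope \cite[Section I.7]{Barvinok}. We find that the $\lambda_i$ for which $Q_i$ has minimum weight at most $s$ add up to zero. This holds for every real $s$, so $\sum_i\lambda_i\val_\omega(\one_{Q_i})=0$. By the greedy algorithm, a basis of minimum weight has $\rk S_j-\rk S_{j-1}$ elements in $S_j\setminus S_{j-1}$, which gives the formula.
\end{proof}

\subsection{Positroids}

A \newword{positroid} is the column matroid of a real matrix of full row rank whose maximal minors are all nonnegative. We picture $[n]$ on a circle, and write $[a,b]$ for the \newword{cyclic interval} from $a$ to $b$.

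\begin{theorem}[{\cite[Theorem 2.1]{LP}, see also \cite{ARW}}]\label{thm:LP}
A matroid $\M$ is a positroid if and only if $P(\M)$ is defined by the equation $x([n])=d$ and the inequalities $x(I)\le\rk I$ for cyclic intervals $I$.
\end{theorem}

Let $\pi$ be the decorated permutation of a positroid $\M$. Following \cite{MO}, the intervals $[e,\pi(e)]$ are the \newword{CW-arrows} and the intervals $[e,\pi^{-1}(e)]$ are the \newword{CCW-arrows}. A loop counts only as a CW-arrow, and a coloop only as a CCW-arrow. Let $\cw(I)$ and $\ccw(I)$ be the numbers of arrows of each kind inside a proper cyclic interval $I$. Then \cite[Section 5]{MO}
\[
\rk I=|I|-\cw(I),\qquad d-\rk([n]\setminus I)=\ccw(I).
\]
We call the real interval
\begin{equation}\label{eq:window}
W_I=\bigl[\,d-\rk([n]\setminus I),\ \rk I\,\bigr]=\bigl[\,\ccw(I),\ |I|-\cw(I)\,\bigr]
\end{equation}
the \newword{window of $I$ in $\M$}. By Theorem~\ref{thm:LP}, a point $x\in\Delta$ lies in $P(\M)$ if and only if $x(I)\in W_I$ for all intervals $I\subseteq[n-1]$.

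Our running example is $\pi=[3,6,5,2,1,4]$. This is the whirl of rank $3$, whose bases are all triples other than $123$, $345$ and $561$. The intervals of $[5]$ with at most two elements have window $[0,|I|]$, and the others have
\[
W_{123}=W_{345}=[0,2],\qquad W_{234}=W_{1234}=W_{2345}=[1,3],\qquad W_{12345}=[2,3].
\]

\subsection{Networks on surfaces}

Let $\Sigma$ be a compact connected orientable surface of genus $g$ with $b\ge1$ boundary circles. Its first homology group is free of rank $\beta=2g+b-1$.

\begin{definition}
A \newword{network} on $\Sigma$ is a bipartite graph $G$ embedded in $\Sigma$ that meets $\partial\Sigma$ exactly in $n$ black vertices of degree at most one, labeled $1,\dots,n$. By a \newword{matching} we always mean one that covers every interior vertex, and we assume that there is one. The set of boundary vertices covered by a matching $\mu$ is denoted by $\partial\mu$.
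\end{definition}

The sets $\partial\mu$ are the bases of a matroid $\M(G)$, which is a contraction of a transversal matroid. If $\Sigma$ is a disk and the boundary vertices are labeled in cyclic order, then $\M(G)$ is a positroid, and every positroid arises in this way \cite[Section 11]{Postnikov}. As input to an algorithm, $G$ is given as a subgraph of a cell decomposition of $\Sigma$ with $N$ edges.

\section{Non-crossing chords}\label{sec:chords}

Inclusion--exclusion over the inequalities of Theorem~\ref{thm:LP} gives a sum over all families of intervals. In this section we show that it is enough to keep the non-crossing families, and that these can be summed quickly.

A \newword{chord} of a convex polygon is a segment between two vertices; sides are allowed. Two chords \newword{cross} if they are the diagonals of a quadrilateral. For a set $V$ of chords, put $Z(V)=\sum_{U}(-1)^{|U|}$, where $U$ runs over the subsets of $V$ in which no two chords cross.

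\begin{lemma}[Cancellation]\label{lem:cancel}
Let $\gamma$ be a real function on the chords of a convex polygon. Suppose that whenever $c$ and $c'$ cross, their quadrilateral has opposite sides $s,s'$ with
\begin{equation}\label{eq:ptolemy}
\gamma(c)+\gamma(c')\le\gamma(s)+\gamma(s').
\end{equation}
Then for every real $\tau$, the set $V=\{c:\gamma(c)>\tau\}$ satisfies $Z(V)=\one[V=\emptyset]$.
\end{lemma}
\begin{proof}
Move the vertices slightly so that all chords have different lengths, and subtract from $\gamma$ a small positive multiple of the length. This does not change $V$. It preserves \eqref{eq:ptolemy}, since the two diagonals of a convex quadrilateral are together longer than two opposite sides. So we may assume that $\gamma$ is injective.

We use induction on $|V|$, for all polygons and all $\tau$ at once. The empty case is clear. Otherwise let $c$ be the chord of $V$ with the least value, and let $V'=V\setminus\{c\}=\{c':\gamma(c')>\gamma(c)\}$. The chord $c$ cuts the polygon into two polygons, one of which may be just $c$ itself. Let $V_1$ and $V_2$ be the sets of chords of $V'$ in these two polygons. Sorting the subsets $U$ by whether they contain $c$, and then using the induction hypothesis, we get
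\[
Z(V)=Z(V')-Z(V_1)Z(V_2)=\one[V'=\emptyset]-\one[V_1\cup V_2=\emptyset].
\]
It remains to show that if $V'$ contains a chord $c'$, then it contains a chord that does not cross $c$. If $c'$ crosses $c$, then \eqref{eq:ptolemy} gives $\gamma(s)+\gamma(s')>2\gamma(c)$. So one of $s,s'$ lies in $V'$, and neither of them crosses $c$.
\end{proof}

A family of intervals is \newword{laminar} if any two members are nested or disjoint. A \newword{window} is a subinterval of the real interval $[0,n]$ with integer endpoints, each of which may be included or omitted. A \newword{window system} $W$ assigns a window $W_I$ to every nonempty interval $I\subseteq[n-1]$. For such a system we define
\[
\Phi_W(x)=\sum_{L}\ \prod_{I\in L}\bigl(\one[x(I)\in W_I]-1\bigr)\qquad(x\in\Delta),
\]
where $L$ runs over all laminar families of intervals of $[n-1]$. Outside $\Delta$ we set $\Phi_W=0$.

\begin{proposition}[Non-crossing expansion]\label{prop:expand}
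If $\M$ is a positroid and $W$ is its window system \eqref{eq:window}, then $\Phi_W=\one_{P(\M)}$.
\end{proposition}
\begin{proof}
Place a vertex in each of the $n$ gaps between neighboring elements on the circle. A chord separates two complementary cyclic intervals, and exactly one of them lies in $[n-1]$. This identifies non-crossing sets of chords with laminar families of intervals of $[n-1]$.

Fix $x\in\Delta$, and let $\delta(S)=x(S)-\rk S$. For a chord $c$, let $\gamma(c)$ be the larger of the values of $\delta$ on its two cyclic intervals. Then $\gamma(c)>0$ exactly when the interval $I\subseteq[n-1]$ of $c$ has $x(I)\notin W_I$. Hence $\Phi_W(x)=Z(V)$ for $V=\{c:\gamma(c)>0\}$, and $V$ is empty exactly when $x\in P(\M)$.

Let $c$ and $c'$ cross, and let $A$ and $B$ be cyclic intervals that attain $\gamma(c)$ and $\gamma(c')$. Then $A\cap B$ and $A\cup B$ are cyclic intervals cut off by two opposite sides of the quadrilateral. Submodularity of the rank gives $\delta(A)+\delta(B)\le\delta(A\cap B)+\delta(A\cup B)$. So \eqref{eq:ptolemy} holds, and Lemma~\ref{lem:cancel} applies.
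\end{proof}

Now we sum over laminar families. Let $\A$ be a commutative ring, let $a_1,\dots,a_n\in\A$, and let $C_I:\A\to\A$ be an additive map for each interval $I\subseteq[n-1]$. For a laminar family $L$ of subintervals of $I$, define $\langle L\rangle_I\in\A$ recursively as follows.
\begin{itemize}
\item If $I\in L$, then $\langle L\rangle_I=(C_I-\mathrm{id})\langle L\setminus\{I\}\rangle_I$.
\item If $I\notin L$, then $\langle L\rangle_I=\prod_e a_e\prod_J\langle L_J\rangle_J$. Here $e$ runs over the elements of $I$ in no member of $L$, the interval $J$ runs over the maximal members of $L$, and $L_J$ consists of the members contained in $J$.
\end{itemize}
Put $F_I=\sum_L\langle L\rangle_I$ and $F_\emptyset=1$.

\begin{lemma}\label{lem:recursion}
All the $F_I$ can be found with $O(n^3)$ operations in $\A$ and $O(n^2)$ applications of the maps $C_I$, by the recursion
\begin{equation}\label{eq:recursion}
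X_{[i,j]}=a_iF_{[i+1,j]}+\sum_{l=i}^{j-1}D_{[i,l]}F_{[l+1,j]},\qquad F_I=C_IX_I,\qquad D_I=F_I-X_I,
\end{equation}
in which $[j+1,j]$ stands for the empty set.
\end{lemma}
\begin{proof}
Let $X_I$ be the sum over the families that do not contain $I$, and $D_I$ the sum over those that do. Then $D_I=(C_I-\mathrm{id})X_I$, so $F_I=X_I+D_I=C_IX_I$. In a family counted by $X_{[i,j]}$, either $i$ lies in no member, or the largest member containing $i$ is $[i,l]$ with $l<j$. This gives the first equation.
\end{proof}

The simplest choice of ring counts lattice points. Fix $t\ge1$, and take $\A=\ZZ[z]$ and $a_e=1+z+\dots+z^t$. Let $C_I$ keep the terms $z^s$ with $s/t\in W_I$ and delete the others. Directly from the definitions,
\begin{equation}\label{eq:lattice}
[z^{td}]\,a_nF_{[1,n-1]}=\sum_{x\in\ZZ^n}\Phi_W(x/t).
\end{equation}
For a positroid, the right side is the number of lattice points of $tP(\M)$, and \eqref{eq:recursion} is equivalent to the recursion of Li and Shao \cite[Section 3]{LS}.

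In the running example take $t=1$, so that $a_e=1+z$. Then $D_{123}=D_{345}=-z^3$ and $D_{234}=-1$, while $D_I=0$ for the other proper subintervals of $12345$. We get $X_{12345}=3z+9z^2+8z^3+z^4-z^5$ and $F_{12345}=9z^2+8z^3$. The number of bases is $[z^3](1+z)F_{12345}=17$.

\section{The ranks of all sets at once}\label{sec:main}

To obtain $R^K_\M$, we have to minimize a linear function on each polytope in the expansion of $\Phi_W$, and add the results over all $K^n$ choices of $\omega$. Taking a minimum is not a linear operation. We make it one by recording the minimum as a function of the coordinate sum, in suitable coordinates.

\begin{definition}
A \newword{staircase} is a finite sequence of monomials in $v_1,\dots,v_K,z$ of the following form. Start from any monomial $f_0$, multiply $\ell_1$ times by $v_1z$, then $\ell_2$ times by $v_2z$, and so on, where $\ell_1,\dots,\ell_K\ge0$. Its \newword{code} is the tuple of corners
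\[
f=(f_0,\dots,f_K),\qquad f_j=f_{j-1}(v_jz)^{\ell_j}.
\]
Its \newword{graph} is the piecewise linear function obtained by plotting, for each monomial in the sequence, the weight of its $v$-part against its degree in $z$.
\end{definition}

The graph is convex. It consists of a segment of slope $\theta_j$ and horizontal length $\ell_j$ for each $j$.

Let $\Lambda=\ZZ[u_{e,j},v_j]$. From now on, $\A$ is the ring
\[
\A=\bigl\{(f_0,\dots,f_K)\in\Lambda[z]^{K+1} : v_jz-1\text{ divides }f_j-f_{j-1}\text{ for all }j\in[K]\bigr\}
\]
with componentwise operations. It contains all codes. For $f\in\A$ put
\begin{equation}\label{eq:coordinates}
\sigma_j(f)=\frac{f_j-f_{j-1}}{v_jz-1},\qquad p(f)=f_0+\sum_{j=1}^Kv_jz\,\sigma_j(f).
\end{equation}
The map $f\mapsto(p,\sigma_1,\dots,\sigma_K)$ is a $\Lambda$-linear bijection from $\A$ to $\Lambda[z]^{K+1}$. Suppose that $f$ is a code. Summing a geometric series shows that $\sigma_j(f)$ is the sum of the monomials at which a step $v_jz$ begins. Consequently $p(f)$ is the sum of all the monomials of the staircase.

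For a window $J$ we define the \newword{cut} $C_J:\A\to\A$ in these coordinates. In $p$ it keeps the terms $z^s$ with $s\in J$, and in each $\sigma_j$ it keeps the terms $z^s$ with $s+\frac12\in J$. All other terms are deleted. The cut is $\Lambda$-linear, and it depends linearly on the function $\one_J$.

\begin{lemma}\label{lem:stair}
Let $f$ and $f'$ be the codes of staircases with graphs $\psi$ and $\psi'$.
\begin{itemize}
\item The product $ff'$ is the code of a staircase with graph $s\mapsto\min_{r+r'=s}\bigl(\psi(r)+\psi'(r')\bigr)$.
\item Let $J$ be a closed window. If $J$ misses the domain of $\psi$, then $C_Jf=0$. Otherwise $C_Jf$ is the code of a staircase whose graph is the restriction of $\psi$ to $J$.
\end{itemize}
\end{lemma}
\begin{proof}
The graph of the stated minimum starts at the sum of the two starting points, and runs through the segments of $\psi$ and $\psi'$ in order of increasing slope. So the starting monomials multiply and the lengths $\ell_j$ add, which means that the corners multiply. For the second statement, $C_J$ keeps exactly the monomials whose degree lies in $J$ and the steps between two such monomials.
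\end{proof}

Let $\kappa_j$ be the code of the two-term staircase $1,\,v_jz$. Given a window system $W$, we run the recursion \eqref{eq:recursion} in $\A$ with
\[
a_e=\sum_{j=1}^Ku_{e,j}\kappa_j,\qquad C_I=C_{W_I}.
\]

\begin{proposition}\label{prop:evaluate}
For every window system $W$, the function $\Phi_W$ is an integer combination of indicator functions of lattice polytopes, and
\begin{equation}\label{eq:evaluate}
\sum_\omega u^\omega\val_\omega(\Phi_W)=[z^d]\;p\bigl(a_nF_{[1,n-1]}\bigr).
\end{equation}
The right side can be computed from the $u_{e,j}$ and $v_j$ with $O(Kn^5)$ additions, subtractions and multiplications.
\end{proposition}
\begin{proof}
Both sides are sums over laminar families $L$, so fix $L$. The element $a_n\langle L\rangle_{[1,n-1]}$ is $\Lambda$-linear in each $a_e$. So we may also fix $\omega$, replace each $a_e$ by $\kappa_{\omega(e)}$, and drop the factor $u^\omega$.

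On $[0,n]$, the function $\one_{W_I}-1$ is a signed sum of indicator functions of closed windows: the closure of $W_I$, its omitted endpoints, and $[0,n]$. All staircases that occur have degrees in $[0,n]$. On their codes, $C_{W_I}-\mathrm{id}$ is therefore the same signed sum of cuts. Expand both sides in this way. A term of the expansion is a choice of a closed window $J_I$ for each $I\in L$. On the left it contributes $\val_\omega(\one_{Q\cap\Delta})$, where
\[
Q=\{x\in[0,1]^n : x(I)\in J_I\text{ for all }I\in L\}.
\]
Here $Q\cap\Delta$ is a lattice polytope or empty, since interval matrices are totally unimodular. On the right the term contributes $[z^d]\,p(f)$, with the same sign. The element $f$ is built like $a_n\langle L\rangle_{[1,n-1]}$, but with $C_{J_I}$ in place of $C_I-\mathrm{id}$.

Define the \emph{profile} of a polytope to be the function that sends $s$ to the minimum weight of a point with coordinate sum $s$. The profile of the segment $0\le x_e\le1$ is the graph of the staircase with code $\kappa_{\omega(e)}$. Since $L$ is laminar, $Q$ is built from these segments by two operations: taking a Cartesian product, and requiring the sum of all current coordinates to lie in a window $J_I$. Their effects on profiles are the two operations of Lemma~\ref{lem:stair}, and they occur in the same order as the products and cuts that build $f$.

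By induction, $f=0$ if $Q$ is empty, and otherwise $f$ is the code of a staircase whose graph is the profile of $Q$. So $[z^d]\,p(f)$ is zero if $Q\cap\Delta$ is empty, and otherwise it is the monomial whose weight is the minimum over $Q\cap\Delta$. This proves \eqref{eq:evaluate}.

Every element of $\A$ in the recursion is a $\Lambda$-linear combination of codes of degree at most $n$. So it is stored as $O(Kn)$ coefficients, and a product costs $O(Kn^2)$ operations. The quotients in \eqref{eq:coordinates} need no division, because their coefficients satisfy
\[
[z^s]\sigma_j=v_j\,[z^{s-1}]\sigma_j-[z^s](f_j-f_{j-1}).
\]
Hence a cut costs $O(Kn)$ operations. Lemma~\ref{lem:recursion} now gives the bound.
\end{proof}

\begin{remark}\label{rem:bits}
There are at most $2^{n^2}$ laminar families, each with at most $2n$ members. By the expansion in the proof, every intermediate result is a polynomial in the $u_{e,j}$ and $v_j$ of degree $O(n)$, and the absolute values of its coefficients add up to at most $K^{O(n)}2^{O(n^2)}$. So at integer arguments the computation takes polynomial time in the bit model.
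\end{remark}

We arrive at the main result.

\begin{theorem}\label{thm:main}
Let $\M$ be a positroid on $[n]$, given by its decorated permutation. For every $K$, the rank polynomial $R^K_\M$ can be evaluated over any commutative ring with $O(Kn^5)$ ring operations. The Tutte polynomial of $\M$ can be computed in polynomial time, with $O(n^7)$ arithmetic operations.
\end{theorem}
\begin{proof}
Read the windows \eqref{eq:window} from the arrows of the permutation. By Lemma~\ref{lem:val} and Proposition~\ref{prop:expand}, the left side of \eqref{eq:evaluate} is $R^K_\M$. So the first statement follows from Proposition~\ref{prop:evaluate}. Taking $K=2$, we evaluate $\sum_Sq^{\rk S}w^{|S|}$ at the $(n+1)^2$ points of $\{0,\dots,n\}^2$ and interpolate. This gives the number of sets of each size and rank, and hence $T_\M$. Remark~\ref{rem:bits} bounds the lengths of the numbers.
\end{proof}

\section{From the disk to a surface}\label{sec:surface}

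For a network on a general surface, cyclic intervals no longer describe the base polytope. We will cut the polytope into a small number of positroid polytopes, each with its own cyclic order.

Let $Y(G)$ be the set of nonnegative edge weightings of $G$ with total $1$ at every interior vertex. Since $G$ is bipartite, the vertices of the polytope $Y(G)$ are the matchings. Recording the weights at the boundary vertices projects $Y(G)$ onto $P(\M(G))$.

\begin{lemma}\label{lem:connected}
Suppose that every edge of $G$ lies in a matching. Then $P(\M(G))$ has dimension $n-1$ if and only if all boundary vertices lie in one component of $G$.
\end{lemma}
\begin{proof}
All matchings cover the same number of boundary vertices in a given component, so the condition is necessary. Conversely, the average of all matchings is positive on every edge. Adding $\varepsilon$ and $-\varepsilon$ alternately along a path from $i$ to $j$ keeps it in $Y(G)$ for small $\varepsilon$. This changes its projection by $\varepsilon$ in coordinate $i$ and by $-\varepsilon$ in coordinate $j$, and these directions span a space of dimension $n-1$.
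\end{proof}

\begin{proposition}\label{prop:subdivide}
Let $G$ be a connected network on $\Sigma$ with $n\ge2$, in which every edge lies in a matching. In time $N^{O((\beta+1)^2)}$ one can list the maximal cells of a subdivision of $P(\M(G))$, together with a cyclic order of $[n]$ for each cell, such that each cell is the polytope of a positroid in its order. Each of these positroids is given by a network on a disk.
\end{proposition}
\begin{proof}
Fill in with a disk every boundary circle that carries no boundary vertex. This can only decrease $\beta$.

\emph{The subdivision.} A tree--cotree decomposition \cite{Eppstein} gives cellular cocycles $c_1,\dots,c_\beta$ with values in $\{0,\pm1\}$ whose classes form a basis of $H^1(\Sigma;\ZZ)$. Put
\[
c=\sum_{j=1}^\beta(2N+1)^{j-1}c_j .
\]
On a simple cycle each $c_j$ has sum between $-N$ and $N$. So a simple cycle on which $c$ has sum zero is null-homologous.

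Orient the edges of $G$ from white to black, and regard $c$ as a cost on them. For $x\in P(\M(G))$, let $\varphi(x)$ be the least cost of a point of $Y(G)$ that projects to $x$. The function $\varphi$ is convex and piecewise linear. The cells of our subdivision are its maximal domains of linearity.

For $\eta\in\RR^n$, call a matching optimal if it minimizes $c(\mu)-\eta(\partial\mu)$. Let $G_\eta$ be the subgraph of $G$ with all of its vertices and with the edges of all optimal matchings. By linear programming duality there is a function $\rho$ on the vertices, equal to $\eta_i$ at the boundary vertex $i$, such that a matching is optimal exactly when each of its edges satisfies
\[
c(\text{edge})=\rho(\text{black end})-\rho(\text{white end}).
\]
Hence the matchings of $G_\eta$ are exactly the optimal ones, and $P(\M(G_\eta))$ is the set on which $\varphi(x)-\eta\cdot x$ is minimal. So the maximal cells are the polytopes $P(\M(G_\eta))$ of dimension $n-1$. Such a cell determines $\eta$ once we normalize $\eta_1=0$.

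Fix a maximal cell and its $\eta$. By Lemma~\ref{lem:connected}, all boundary vertices lie in one component $H$ of $G_\eta$, and $\M(G_\eta)=\M(H)$. The function $\rho$ shows that
\begin{equation}\label{eq:walk}
c\text{ has sum }\eta_j-\eta_i\text{ along every walk in }H\text{ from }i\text{ to }j.
\end{equation}
It also shows that $c$ has sum zero on every cycle of $H$. Therefore every closed walk in $H$ is null-homologous in $\Sigma$.

\emph{The cell is a positroid polytope.} Attach a collar to $\partial\Sigma$, and let $H^+$ be a thin regular neighborhood of $H$. Every closed curve in $H^+$ is null-homologous in $\Sigma$. So any two such curves have intersection number zero, and $H^+$ has genus zero.

Each boundary vertex $i$ is a leaf of $H$, so it lies next to a single boundary circle $\Gamma_i$ of $H^+$. Suppose that $\Gamma_i\ne\Gamma_j$. Take a path in $H$ from $i$ to $j$, and extend both of its ends across the collar to the boundary. The resulting arc crosses $\Gamma_i$ exactly once, which is impossible since $\Gamma_i$ is null-homologous. So all the $\Gamma_i$ coincide. Filling in the other boundary circles of $H^+$ makes $H$ a network on a disk. Thus $\M(H)$ is a positroid for the order in which the leaves occur along $\Gamma_1$.

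\emph{There are few cells.} The boundary vertices cut $\partial\Sigma$ into $n$ arcs. Call an arc from $i$ to $i'$ \emph{regular} if $c$ has sum $\eta_{i'}-\eta_i$ along it. We claim that at most $2\beta$ arcs are irregular.

Let $T$ be a spanning tree of $H$, and cut $\Sigma$ along $T$ into connected pieces. The graph $T\cup\partial\Sigma$ has Euler characteristic $1-n$, and $\chi(\Sigma)=1-\beta$. So the Euler characteristics of the pieces add up to $n-\beta$. Let $m_D$ be the number of arcs on the boundary of a piece $D$. We have $m_D\ge1$. Indeed, a boundary circle of $D$ with no arc would run around all of $T$, but it has to leave $T$ when it reaches a boundary vertex. The numbers $m_D$ add up to $n$, so
\[
\sum_D\bigl(m_D-\chi(D)\bigr)=\beta .
\]
If $D$ is a disk with $m_D=1$, then its term is zero. Its arc is homotopic to a walk in $T$, so it is regular by \eqref{eq:walk}. For every other piece, either $m_D\ge2$ and $\chi(D)\le1$, or $m_D=1$ and $\chi(D)\le0$. In both cases $m_D-\chi(D)\ge m_D/2$. This proves the claim.

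By \eqref{eq:walk}, the $\eta_i$ are integers of absolute value at most $N(2N+1)^\beta$. The vector $\eta$ is determined by the set of irregular arcs, its values at the ends of these arcs, and its value at one vertex on each of the at most $\beta+1$ boundary circles. This leaves $N^{O((\beta+1)^2)}$ candidates. For each candidate we find $G_\eta$ by solving one minimum-cost matching problem for each edge, and we keep it if it passes the test of Lemma~\ref{lem:connected}.
\end{proof}

\begin{theorem}\label{thm:surface}
Let $G$ be a network on $\Sigma$. The rank polynomial $R^K_{\M(G)}$ can be evaluated with $K\cdot N^{O((\beta+1)^2)}$ ring operations. The Tutte polynomial of $\M(G)$ and the Ehrhart polynomial of $P(\M(G))$ can be computed in time $N^{O((\beta+1)^2)}$. In particular, all of this takes polynomial time when the surface is fixed.
\end{theorem}
\begin{proof}
Delete the edges that lie in no matching. The matroid is the direct sum of the matroids of the components, and our invariants are multiplicative. Components with at most one boundary vertex are trivial. So we may assume that Proposition~\ref{prop:subdivide} applies. Write $P=P(\M(G))$, which has dimension $n-1$.

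The cells overlap along their boundaries, so we make them half-open, as in \cite{KV}. Let $B_0$ be a basis, and let $B_1,\dots,B_k$ be the bases that differ from it by one exchange. These include all neighbors of $B_0$ in $P$. So for $\emptyset\ne S\subsetneq[n]$, the numbers $|B_l\cap S|$ are not all equal. Let $y\in P$ be the convex combination of the indicator vectors of the $B_l$ with coefficients proportional to $(2n+1)^l$. If $y(S)$ were an integer $r$, then $\sum_l(2n+1)^l(|B_l\cap S|-r)=0$, which would force $|B_l\cap S|=r$ for all $l$. Hence $y(S)\notin\ZZ$ for all such $S$.

For $x\in\Delta$, put $x^\varepsilon=x+\varepsilon(y-x)$, with $\varepsilon>0$ small enough depending on $x$. Then $x\in P$ if and only if $x^\varepsilon\in P$. Moreover, $x^\varepsilon(S)\notin\ZZ$ for all $\emptyset\ne S\subsetneq[n]$, so $x^\varepsilon$ is not on a facet of any cell. Therefore
\[
\one_P(x)=\sum_Q\one_Q(x^\varepsilon),
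\]
where $Q$ runs over the maximal cells.

Fix $Q$, and relabel $[n]$ in the cyclic order of $Q$. The windows $[l,r]$ of its positroid are found by matching computations. Change the window of each interval $I$ by omitting $l$ if $y(I)<l$, and omitting $r$ if $y(I)>r$. Call the resulting system $W^Q$. Then $x^\varepsilon(I)\in[l,r]$ if and only if $x(I)\in W^Q_I$. Proposition~\ref{prop:expand}, applied at the point $x^\varepsilon$, gives $\one_Q(x^\varepsilon)=\Phi_{W^Q}(x)$. Thus
\[
\one_P=\sum_Q\Phi_{W^Q}.
\]
Lemma~\ref{lem:val} and Proposition~\ref{prop:evaluate} now give $R^K_{\M(G)}$, and the Tutte polynomial follows as in Theorem~\ref{thm:main}. Formula \eqref{eq:lattice} counts the lattice points of $tP$ for $t=1,\dots,n$, and interpolation gives the Ehrhart polynomial.
\end{proof}

\begin{remark}
The theorem covers every transversal matroid presented by a bipartite graph on a closed orientable surface of bounded genus, provided that the ground set lies on a bounded number of faces. Color the ground set black, and delete the white vertices that are missed by one chosen maximum matching of the presentation. This does not change the matroid \cite[Section 2.4]{Oxley}. Then remove a disk from each of the given faces, and join each element to the boundary by a path with two edges. Some restriction on the surface is needed, by the hardness result of \cite{CPV}.
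\end{remark}

\section{Unions of two intervals}\label{sec:hard}

Suppose that the polytope of a matroid is cut out of $\Delta$ by given inequalities $x(A)\le r_A$. If every $A$ is a cyclic interval, then the matroid is a positroid. Its windows can be found by linear programming, so its Tutte polynomial is easy to compute. One might suspect that this is only because there are few inequalities. The next result shows that it is not.

\begin{theorem}\label{thm:hard}
It is $\#\mathrm P$-hard, under polynomial-time Turing reductions, to count the bases of a matroid on $[n]$ that is given by at most $n$ inequalities $x(A)\le r_A$ cutting its polytope out of $\Delta$, where each $A$ is a union of at most two cyclic intervals.
\end{theorem}
\begin{proof}
Counting the independent sets of a $3$-regular bipartite graph is $\#\mathrm P$-complete \cite{XZZ}. Let $\Gamma$ be such a graph, with $k$ vertices and with color classes $U$ and $V$. Join a new vertex to all vertices of $\Gamma$, and take an Euler tour that starts at the new vertex. List the edges of $\Gamma$ in the order of the tour. Each vertex of $\Gamma$ is passed twice, so its three edges form at most two intervals of the list.

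Replace each edge by $k$ consecutive elements, and call the resulting ordered set $E$. Let $m=|E|$, and append a set $E'$ of $m$ more elements. For a vertex $v$, let $A_v\subseteq E$ consist of the $3k$ elements on its edges. The sets $A_u$ with $u\in U$ partition $E$, and so do the sets $A_v$ with $v\in V$. An intersection $A_u\cap A_v$ is empty or has at least two elements.

Call a subset of $E\cup E'$ \emph{good} if it contains no $A_u$ with $u\in U$ and meets every $A_v$ with $v\in V$. For $0\le d\le m$, let $\mathcal B_d$ be the family of good sets of size $d$. It is nonempty exactly when $d\ge|V|$. We check the exchange axiom. Let $B,B'\in\mathcal B_d$ and $e\in B\setminus B'$.
\begin{itemize}
\item Suppose that $B-e$ misses some $A_v$ with $v\in V$. This $v$ is unique. Choose $e'\in B'\cap A_v$, so that $e'\notin B$. The set $B-e+e'$ meets every $A_{v'}$ with $v'\in V$. If it contained some $A_u$, then $e'\in A_u$, so it would contain at least two elements of $A_v$. But it contains only one.
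\item Otherwise $B-e$ meets every $A_v$ with $v\in V$. The sets that contain no $A_u$ are the independent sets of a partition matroid. So $B-e$ can be augmented by some $e'\in B'\setminus B$ without containing any $A_u$.
\end{itemize}
In both cases $B-e+e'\in\mathcal B_d$, so $\mathcal B_d$ is the set of bases of a matroid. Its polytope is cut out of $\Delta$ by $x(A_u)\le3k-1$ for $u\in U$ and $x(A_v)\ge1$ for $v\in V$. Indeed, the constraints come from two laminar families, so they are totally unimodular. An inequality of the second kind says that the complement of $A_v$ has sum at most $d-1$. So all the inequalities have the required form.

Let $g_j$ be the number of good $j$-subsets of $E$. Then $|\mathcal B_d|=\sum_{j\le d}g_j\binom m{d-j}$. This system is unitriangular, so the numbers of bases determine all the $g_j$. Now count the good subsets of $E$ by inclusion--exclusion. The conditions at a set of vertices can all fail together only if that set is independent in $\Gamma$, and then its sets $A_v$ are disjoint. If $i_l$ is the number of independent sets of size $l$, we get
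\[
\sum_jg_j=\sum_l(-1)^l\,i_l\,2^{m-3kl}.
\]
Since $i_l\le2^k<2^{3k}/2$, the numbers $(-1)^li_l$ are the signed digits of this integer in base $2^{3k}$. So we recover $\sum_li_l$.
\end{proof}

\section{Application}\label{sec:application}

The freedom to choose $K$ gives access to invariants that the Tutte polynomial does not determine.

\begin{corollary}\label{cor:list}
Let $\M$ be a positroid, or the matroid of a network on a fixed surface. The following can be computed in polynomial time.
\begin{enumerate}
\item For fixed $K$, the number of chains $S_1\subseteq\dots\subseteq S_{K-1}$ with prescribed sizes and ranks.
\item The numbers of flats, of circuits and of cyclic flats of each size and rank.
\item The Hilbert series $H_\M$ of the Chow ring of $\M$, when $\M$ has no loops.
\end{enumerate}
\end{corollary}
\begin{proof}
For the first item, put $u_{e,j}=u_j$. The numbers in question are the coefficients of a polynomial in $2K$ variables, of degree at most $n$ in each, which we can interpolate.

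For the second item, a set $S$ is called cyclic if $\M|S$ has no coloop. We have
\[
\one[S\text{ is a flat}]=\sum_{\substack{S'\supseteq S\\ \rk S'=\rk S}}(-1)^{|S'\setminus S|},\qquad
\one[S\text{ is cyclic}]=\sum_{\substack{S''\subseteq S\\ \rk S-\rk S''=|S\setminus S''|}}(-1)^{|S\setminus S''|}.
\]
The circuits are the cyclic sets with $\rk S=|S|-1$. So the first item with $K=4$ gives all three counts.

For the third item, let $\chi_\M(q)=\sum_S(-1)^{|S|}q^{d-\rk S}$ be the characteristic polynomial. By \cite{FMSV}, a loopless matroid on a nonempty set satisfies
\[
H_\M(q)=\sum_{F\ne\emptyset}\frac{\chi_{\M|F}(q)}{q-1}\,H_{\M/F}(q),
\]
where $F$ runs over flats, and $H=1$ for the empty matroid. Iterating gives $H_\M=\sum_{m=1}^n(q-1)^{-m}\zeta_m$, where
\[
\zeta_m=\sum_{\emptyset=S_0\subsetneq\dots\subsetneq S_m=[n]}\ \prod_{j=1}^m\chi_{(\M|S_j)/S_{j-1}}(q).
\]
We may sum here over chains of arbitrary sets: if some $S_j$ is not a flat, then one of the minors has a loop, and its characteristic polynomial vanishes. Let $\xi_m$ be the same sum with weak inclusions. It is the value of $R^{2m}_\M$ at
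\[
u_{e,2j-1}=-1,\qquad v_{2j-1}=1,\qquad u_{e,2j}=1,\qquad v_{2j}=q.
\]
Binomial inversion gives $\zeta_m=\sum_{l=1}^m(-1)^{m-l}\binom ml\xi_l$. Our bounds are linear in $K$, so we can evaluate $H_\M$ at $q=2,\dots,n+1$ in polynomial time and interpolate.
\end{proof}

Let us return to the running example and compute $\sum_Sq^{\rk S}w^{|S|}$. Take $K=2$, $u_{e,1}=w$, $v_1=q$ and $u_{e,2}=v_2=1$. Then $\kappa_1=(1,qz,qz)$ and $\kappa_2=(1,1,z)$, so every $a_e$ equals
\[
a=(1+w,\ 1+wqz,\ z+wqz).
\]
The windows of $123$ and $345$ remove the last step of each staircase in $a^3$, and the window of $234$ removes the first step. This gives
\begin{align*}
D_{123}=D_{345}&=\bigl(0,\ \ w^3q^2z^2(1-qz),\ \ w^3q^2z^2(1-qz)+(1+3wq+3w^2q^2)z^2(1-z)\bigr),\\
D_{234}&=\bigl(z-1+(3w+3w^2+w^3)(qz-1),\ \ z-1,\ \ 0\bigr).
\end{align*}
Again $D_I=0$ for the other proper subintervals of $12345$, so $X_{12345}=a^2(a^3+D_{123}+D_{234}+D_{345})$. We cut to the window $[2,3]$, multiply by $a$, and take the coefficient of $z^3$ in $p$. The result is
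\[
1+6qw+15q^2w^2+(3q^2+17q^3)w^3+15q^3w^4+6q^3w^5+q^3w^6,
\]
as it should be for the whirl.

Two questions remain open. First, for growing $K$ we can evaluate $R^K_\M$ quickly, but this does not let us extract an arbitrary coefficient. So our results do not give a fast algorithm for every valuative invariant, and we do not know one for the Kazhdan--Lusztig polynomial of a positroid. Second, we do not know whether the exponent in Theorem~\ref{thm:surface} can be made independent of the surface.

\begin{thebibliography}{99}
\bibitem{AFR} F. Ardila, A. Fink and F. Rinc\'on, Valuations for matroid polytope subdivisions, \emph{Canad. J. Math.} 62 (2010).
\bibitem{ARW} F. Ardila, F. Rinc\'on and L. Williams, Positroids and non-crossing partitions, \emph{Trans. Amer. Math. Soc.} 368 (2016).
\bibitem{Barvinok} A. Barvinok, \emph{A Course in Convexity}, Amer. Math. Soc., 2002.
\bibitem{Bonin} J. Bonin, A characterization of positroids, with applications to amalgams and excluded minors, \emph{European J. Combin.} 122 (2024).
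\bibitem{BG} J. Bonin and O. Gim\'enez, Multi-path matroids, \emph{Combin. Probab. Comput.} 16 (2007).
\bibitem{BMN} J. Bonin, A. de Mier and M. Noy, Lattice path matroids: enumerative aspects and Tutte polynomials, \emph{J. Combin. Theory Ser. A} 104 (2003).
\bibitem{CEN} E. Chambers, J. Erickson and A. Nayyeri, Homology flows, cohomology cuts, \emph{SIAM J. Comput.} 41 (2012).
\bibitem{CPV} C. Colbourn, J. S. Provan and D. Vertigan, The complexity of computing the Tutte polynomial on transversal matroids, \emph{Combinatorica} 15 (1995).
\bibitem{DF} H. Derksen and A. Fink, Valuative invariants for polymatroids, \emph{Adv. Math.} 225 (2010).
\bibitem{Eppstein} D. Eppstein, Dynamic generators of topologically embedded graphs, \emph{Proc. 14th ACM--SIAM Symposium on Discrete Algorithms} (2003).
\bibitem{FMSV} L. Ferroni, J. Matherne, M. Stevens and L. Vecchi, Hilbert--Poincar\'e series of matroid Chow rings and intersection cohomology, \emph{Adv. Math.} 449 (2024).
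\bibitem{Hlineny} P. Hlin\v{e}n\'y, The Tutte polynomial for matroids of bounded branch-width, \emph{Combin. Probab. Comput.} 15 (2006).
\bibitem{JVW} F. Jaeger, D. Vertigan and D. Welsh, On the computational complexity of the Jones and Tutte polynomials, \emph{Math. Proc. Cambridge Philos. Soc.} 108 (1990).
\bibitem{KV} M. K\"oppe and S. Verdoolaege, Computing parametric rational generating functions with a primal Barvinok algorithm, \emph{Electron. J. Combin.} 15 (2008).
\bibitem{LP} T. Lam and A. Postnikov, Polypositroids, arXiv:2010.07120.
\bibitem{LS} Y. Li and S. Shao, Polypositroids are Ehrhart positive, arXiv:2611.36392.
\bibitem{MO} R. Mcalmon and S. Oh, The rank function of a positroid and non-crossing partitions, arXiv:1709.01580.
\bibitem{Oh} S. Oh, Positroids and Schubert matroids, \emph{J. Combin. Theory Ser. A} 118 (2011).
\bibitem{OX} S. Oh and D. Xiang, The facets of the matroid polytope and the independent set polytope of a positroid, arXiv:1701.08483.
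\bibitem{Oxley} J. Oxley, \emph{Matroid Theory}, 2nd ed., Oxford University Press, 2011.
\bibitem{OW} J. Oxley and D. Welsh, Tutte polynomials computable in polynomial time, \emph{Discrete Math.} 109 (1992).
\bibitem{Postnikov} A. Postnikov, Total positivity, Grassmannians, and networks, arXiv:math/0609764.
\bibitem{Wakefield} M. Wakefield, Chain Tutte polynomials, arXiv:2305.02874.
\bibitem{XZZ} M. Xia, P. Zhang and W. Zhao, Computational complexity of counting problems on 3-regular planar graphs, \emph{Theoret. Comput. Sci.} 384 (2007).
\end{thebibliography}

\end{document}
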